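\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dist}{\operatorname{dist}}

\title{The optimal quota of random voting games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S{\l}omczy\'nski and \.Zyczkowski predicted, on the basis of a normal
approximation, that the quota $\frac12(1+\|w\|_2)$ brings the Banzhaf
powers in a weighted voting game closest to the weights $w$. We prove that
this is asymptotically true, almost surely, when the weights are sampled
from any law with a density and finite variance. Under a moment condition
we find the next term of the optimal quota and the exact asymptotics of the
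smallest error. By computing volumes of slices of a simplex we also
disprove a conjecture of Boratyn, Kirsch, S{\l}omczy\'nski, Stolicki and
\.Zyczkowski on the local extrema of the average power.
\end{abstract}

\section{Introduction}

Many councils and boards decide by weighted voting. The influence of a
member of such a body is usually not proportional to its weight, and it
depends strongly on the size of the majority required. The designer of a
voting rule therefore has to choose a quota at which the weights represent
influence as faithfully as possible.

Consider $n$ players with positive weights $w=(w_1,\dots,w_n)$, where
$\sum w_i=1$, and a {\it quota} $q\in(1/2,1]$. A coalition
$J\subset\{1,\dots,n\}$ {\it wins} if $\sum_{j\in J}w_j\ge q$. A {\it swing}
of player $i$ is a losing coalition which wins when $i$ joins it. Let
$\psi_i$ be the number of swings of $i$ divided by $2^{n-1}$. The
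{\it normalized Penrose--Banzhaf index} \cite{Pe,Ba} and its
{\it discrepancy} are
\begin{equation}
\beta_i(q)=\frac{\psi_i}{\psi_1+\dots+\psi_n},\qquad
D(q)=\|\beta(q)-w\|,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. The function $D$ takes finitely
many values. We call a quota {\it optimal} if it minimizes $D$ over the
whole interval $(1/2,1]$.

W.~S{\l}omczy\'nski and K.~\.Zyczkowski \cite{SZ1} found numerically that
$D$ has a sharp minimum when the weights are the square roots of the
populations of the states of the European Union. In \cite{SZ2} they replaced
the weight of a random coalition by a normal variable and predicted that the
optimal quota lies at the inflection point of its density,
\begin{equation}\label{qstar}
q^*=\tfrac12\,(1+\|w\|).
\end{equation}
The resulting voting rule is known as the {\it Jagiellonian compromise}.
Formula \eqref{qstar} was applied to random weights in \cite{ZS} and
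\cite{BKSSZ}.

The argument for \eqref{qstar} is heuristic; see G.~Grimmett \cite{Gr} for
a critical discussion. The probabilities $\psi_i$ are typically of order
$n^{-1/2}$, which is also the order of the error in the Berry--Esseen
theorem, while the effect that singles out $q^*$ is $n$ times smaller.
I.~Lindner and M.~Machover \cite{LM} proved that power and weight are
proportional to first order for certain integer weights at quota $1/2$.
Examples of S.~Kurz \cite{Ku} show that small weights alone do not guarantee
even this. To our knowledge there has been no proof that the optimal quota
is asymptotic to \eqref{qstar} in any model of random weights.

We take independent copies $X_1,X_2,\dots$ of a positive random variable
$X$ and put
$$w_i=X_i/(X_1+\dots+X_n),\qquad m_k=\E X^k .$$
This includes the two models just mentioned: {\it
\begin{enumerate}
\item[(a)] $X^2$ is standard exponential. The vector of populations is
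uniform on the unit simplex and the weights are proportional to their square
roots \cite{ZS}.
\item[(b)] $X$ is exponential. The vector $w$ itself is uniform on the unit
simplex \cite{BKSSZ}.
\end{enumerate}}

Our main result confirms the prediction.

\begin{Theorem}\label{thm1}
Suppose that $X$ has a density and $m_2<\infty$. Then almost surely every
sequence of optimal quotas $q_n$ satisfies
\begin{equation}\label{main}
q_n=\frac12+\frac{\|w\|}{2}\,(1+o(1)),\qquad n\to\infty .
\end{equation}
\end{Theorem}

For square root weights the moment condition says only that the populations
have finite mean. With more moments we can go beyond \eqref{qstar}. Rescale
$X$ so that $m_2=1$ and put
$$U=X^3-\frac{m_3}{m_1}X,\qquad V=X^5-\frac{m_5}{m_1}X,\qquad
\rho=\frac{\E\, UV}{\E\, U^2},$$
\begin{equation}\label{constants}
\kappa=\frac23\,m_4-\frac25\,\rho,\qquad
A=\frac{16\,\E (V-\rho U)^2}{225\,m_1^2},\qquad
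B=\frac{4\,\E\, U^2}{9\,m_1^2}.
\end{equation}
If $X$ has a density, then $A$ and $B$ are positive.

\begin{Theorem}\label{thm2}
Suppose that $X$ has a density, $m_2=1$ and $m_{10}<\infty$. Then almost
surely
\begin{equation}\label{profile}
n^5\,D\Big(\frac12+\frac{\|w\|}{2}\Big(1+\frac{\tau}{n}\Big)\Big)^2
\ \longrightarrow\ A+B(\tau-\kappa)^2
\end{equation}
uniformly for bounded $\tau$, and every sequence of optimal quotas satisfies
\begin{equation}\label{second}
q_n=\frac12+\frac{\|w\|}{2}\Big(1+\frac{\kappa+o(1)}{n}\Big),\qquad
D(q_n)\sim\sqrt A\,n^{-5/2}.
\end{equation}
\end{Theorem}

The first formula of the next statement is the law for the average optimal
quota proposed in \cite{ZS}.

\begin{Corollary}\label{cor}
In case (a), for any measurable choice of optimal quotas,
$$\E\, q_n=\frac12+\frac{1+o(1)}{\sqrt{\pi n}}.$$
Moreover $\kappa=-1$, $A=32/(9\pi)$, and almost surely
$D(q^*)/D(q_n)\to\sqrt{17/8}$.
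\end{Corollary}

Two features of these results deserve comment. First, the gain over simple
majority is large. Under the assumptions of Theorem \ref{thm2} the
discrepancy just above $q=1/2$ has order $n^{-3/2}$ (see Proposition
\ref{central}), so the quota $q^*$ reduces it by a factor of order $n$.
Second, $q^*$ gives the best order of magnitude but in general not the best
constant. In case (a), lowering it by $\|w\|/(2n)$ removes almost a third of
the remaining error.

Finally we consider the average power of an individual player. In case (b)
let $F_k(q)$ be the expected index of the player with the $k$-th largest
weight. D.~Boratyn, W.~Kirsch, W.~S{\l}omczy\'nski, D.~Stolicki and
K.~\.Zyczkowski \cite[\S 3.3]{BKSSZ} conjectured that for all $n$ and $k$
the function $F_k$ has exactly $k-1$ local extrema in $(1/2,1)$. They
verified this for $n=3$. The conjecture fails in the next case.

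\begin{Theorem}\label{thm3}
For $n=4$ the number of local extrema of $F_3$ in $(1/2,1)$ is not $2$, and
that of $F_4$ is not $3$.
\end{Theorem}

We make no claim about the number of extrema for $n>4$.

The role of the inflection point is the idea of \cite{SZ2}. Our analytic
tools, namely smoothing, exponential tilting and the Edgeworth expansion,
are classical \cite{Pet}. The fact that generic coefficients improve the
normal approximation of a sum of random signs was exploited by B.~Klartag
and S.~Sodin \cite{KS}. The point of the proof is to compare all the
$\psi_i$ with one common integral, so that the error of the normal
approximation cancels in $\beta$, and to do this up to the range of large
deviations.

\section{Reduction of the problem}\label{sec2}

In this section we isolate the properties of random weights that we need
and rule out quotas close to unanimity.

Let $x=(x_1,\dots,x_n)$ have positive coordinates, and put $S=\sum x_i$,
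$\sigma=\|x\|$ and $w=x/S$. We write $x^k$ for the vector with coordinates
$x_i^k$. A uniformly random coalition is described by independent fair signs
$\epsilon_i=\pm1$. It wins if and only if $\sum\epsilon_ix_i\ge y$, where
$y=(2q-1)S$. We measure the quota by the parameter
\begin{equation}
t=\frac y\sigma=\frac{2q-1}{\|w\|}>0,
\end{equation}
so that $q^*$ corresponds to $t=1$.

Below $c$ and $C$ are positive constants, not always the same, which do not
depend on $n$, on the player or on the quota. We always assume that $n$ is
large. A sequence of vectors $x$, one in each dimension $n$, is called
{\it regular} if there are numbers $0<\alpha_1<\alpha_2<\alpha_3<\alpha_4$
such that:
\begin{itemize}
\item[(I)] $\sigma^2\le Cn$ and $\max x_i=o(\sqrt n)$;
\item[(II)] each of the intervals $[\alpha_1,\alpha_2]$ and
$[\alpha_3,\alpha_4]$ contains at least $cn$ of the $x_i$;
\item[(III)] $\sum_{j:\,x_j\le\alpha_4}\sin^2(\xi x_j)\ge cn\min(1,\xi^2)$
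for all $|\xi|\le n^{20}$.
\end{itemize}
The players in the two intervals of (II) will be called {\it light} and
{\it heavy} respectively. For a regular sequence both $S$ and $\sigma^2$
lie between $cn$ and $Cn$.

\begin{Proposition}\label{regular}
If $X$ has a density and $m_2<\infty$, then the sequence
$x=(X_1,\dots,X_n)$ is almost surely regular. The constants can be chosen
nonrandom, and such that (II) and (III) fail with probability at most
$Ce^{-cn}$.
\end{Proposition}

\begin{proof}
Property (I) follows from the strong law of large numbers for $X^2$. Choose
the two intervals to have positive probability. Hoeffding's inequality then
gives (II). For $|\xi|\le1/\alpha_4$ property (III) follows from (II),
because $\sin^2v\ge v^2/2$ for $|v|\le1$.

The function $G(\xi)=\E[\sin^2(\xi X);X\le\alpha_4]$ is continuous and is
positive for $\xi\ne0$. By the Riemann--Lebesgue lemma it has a positive
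limit at infinity. Hence $G(\xi)\ge G_0>0$ for $|\xi|\ge1/\alpha_4$. Take a
grid of mesh $G_0/(4\alpha_4)$ in the set $1/\alpha_4\le|\xi|\le n^{20}$.
By Hoeffding's inequality, outside an event of probability $Cn^{20}e^{-cn}$
the sum in (III) is at least $nG_0/2$ at every grid point. This sum has
Lipschitz constant at most $n\alpha_4$, so it is at least $nG_0/4$ on the
whole set. The Borel--Cantelli lemma finishes the proof.
\end{proof}

From here to the end of \S\ref{sec4} we fix a regular sequence. For
$e\in\R^n$ put
$$\Pi e=e-\frac{\sum e_i}{S}\,x .$$
Since $|\sum e_i|\le\sqrt n\,\|e\|$, we have
$\dist(e,\R x)\le\|\Pi e\|\le C\|e\|$.

\begin{lemma}\label{normal}
Suppose that the vector $\psi$ is a multiple of $x+e$, where
$\|e\|\le C\sqrt n$. Then $D\ge c\dist(e,\R x)/n$. If $\|e\|=o(\sqrt n)$,
then $D=(1+o(1))\|\Pi e\|/S$.
\end{lemma}

\begin{proof}
Both statements follow from the identity $\beta-w=\Pi e/(S+\sum e_i)$.
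\end{proof}

\begin{lemma}\label{angle}
Let $e_i=r_ix_i$ and $\delta>0$. Suppose that $|r_i|\le C\delta$ and
$|r_i-r_j|\ge c\delta$ for every light $i$ and every heavy $j$. Then
$\dist(e,\R x)\ge c\|e\|$, with a constant independent of $\delta$.
\end{lemma}

\begin{proof}
Let $\lambda\in\R$ and $d=\|e-\lambda x\|$. Form $cn$ disjoint pairs, each
consisting of a light and a heavy player. In each pair one of the players
has $|r_i-\lambda|\ge c\delta/2$, and therefore $\delta\le Cd/\sqrt n$.
Also, some light player has $|r_i-\lambda|\le Cd/\sqrt n$. It follows that
$|\lambda|\le Cd/\sqrt n$, whence $\|e\|\le d+|\lambda|\sigma\le Cd$.
\end{proof}

\begin{Proposition}\label{apriori}
There is $\gamma>0$ such that every sequence of quotas with $D=o(n^{-1/2})$
satisfies $y\le S-\gamma n$ for large $n$.
\end{Proposition}

\begin{proof}
We use the standard identity (see \cite{DS})
\begin{equation}\label{chow}
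\psi_i=2\,\E[\epsilon_i;\ \text{the coalition wins}],
\end{equation}
which is obtained by conditioning on the other signs. It shows that $\beta$
is proportional to the vector of the numbers
$\bar\epsilon_i=\E[\epsilon_i\mid\text{the coalition wins}]\in[0,1]$.
Clearly $\sum\bar\epsilon_ix_i\ge y$.

Fix $\eta\in(0,1)$ so small that
$\lambda=(1+\eta)\alpha_2/((1-\eta)\alpha_3)<1$. Light and heavy players
have $w_i\ge c/n$, so the sum of $(\beta_i/w_i-1)^2$ over these players is
at most $Cn^2D^2=o(n)$. Hence all but $o(n)$ of them satisfy
$|\beta_i/w_i-1|\le\eta$. If a light $i$ and a heavy $j$ have this property,
then
$\bar\epsilon_i\le\bar\epsilon_i/\bar\epsilon_j=\beta_i/\beta_j\le\lambda$.
Thus
$$S-y\ \ge\ \sum_i(1-\bar\epsilon_i)x_i\ \ge\ (1-\lambda)\alpha_1\,(cn-o(n)),$$
as required.
\end{proof}

\section{Swings and integrals}\label{sec3}

In this section we represent $\psi_i$ by an integral over a bounded
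interval, with a very small error.

Put $\theta_0=1/\gamma$. For $0\le\theta\le\theta_0$ and $\xi\in\R$ write
$z=\theta+{\rm i}\xi$, and define
$$N=e^{-\theta y}\prod_{j=1}^n\cosh\theta x_j,\qquad
\chi(\xi)=e^{-{\rm i}\xi y}\prod_{j=1}^n\frac{\cosh zx_j}{\cosh\theta x_j}.$$
Let $\chi_i$ be defined like $\chi$, with the factor $j=i$ omitted. Since
$|\cosh zx_j|^2=\cosh^2\theta x_j-\sin^2\xi x_j$, all factors have modulus
at most $1$, and (III) gives
\begin{equation}\label{decay}
|\chi(\xi)|\le|\chi_i(\xi)|\le Ce^{-cn\min(1,\xi^2)},\qquad |\xi|\le n^{20}.
\end{equation}

\begin{Proposition}\label{inversion}
Uniformly in $i$, $y$ and $\theta\in[0,\theta_0]$ one has
\begin{equation}\label{inv}
\frac{\psi_i}{N}=\frac1\pi\int_{-1}^1
\frac{\sinh zx_i}{z\cosh\theta x_i}\,\chi_i(\xi)\,d\xi+O(n^{-10}).
\end{equation}
\end{Proposition}

\begin{proof}
Let $Y=\sum_{j\ne i}\epsilon_jx_j$, so that
$\psi_i=\Prob(y-x_i\le Y<y+x_i)$. Let $h=n^{-10}$, and let $Z$ be an
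independent variable with the triangular density on $[-1,1]$. Its Laplace
transform is
$$K(z)=\E e^{zZ}=\Big(\frac{\sinh(z/2)}{z/2}\Big)^2 .$$
Denote by $Q(r)$ the oriented integral of the density of $Y+hZ$ from $y-r$
to $y+r$. Then
$$Q(x_i-2h)\le\psi_i\le Q(x_i+h).$$
Laplace inversion along the line ${\rm Re}\,z=\theta$ gives
\begin{equation}\label{smooth}
\frac{Q(r)}{N}=\frac1\pi\int_{\R}
\frac{\sinh zr}{z\cosh\theta x_i}\,\chi_i(\xi)\,K(hz)\,d\xi .
\end{equation}
It suffices to compare \eqref{smooth} with \eqref{inv} when $|r-x_i|\le2h$.
For such $r$ both $|\sinh zr|$ and $|\cosh zr|$ are at most
$C\cosh\theta x_i$. Moreover $|K(hz)|\le C\min(1,(h\xi)^{-2})$.

The range $|\xi|>n^{20}$ therefore contributes at most $Ch^{-2}n^{-40}$ to
\eqref{smooth}. By \eqref{decay} the range $1\le|\xi|\le n^{20}$ contributes
at most $Cn^{20}e^{-cn}$. On $[-1,1]$, replacing $r$ by $x_i$ changes the
integrand by $O(h)$, because the derivative of $\sinh(zr)/z$ in $r$ is
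$\cosh zr$. After this the fraction in the integrand has modulus at most
$x_i\le C\sqrt n$. Replacing $K(hz)$ by $1$ then costs $O(h^2\sqrt n)$.
\end{proof}

\section{Two ranges of quotas}\label{sec4}

We now estimate the discrepancy, first for bounded $t$ and then for large
$t$. Its natural scale is
$$\Lambda=\|x^3\|/n^2 .$$
By (I) and (II) we have $\Lambda\ge cn^{-3/2}$ and $\Lambda=o(n^{-1/2})$.

\begin{Proposition}\label{central}
For every fixed $T$, uniformly for $0<t\le T$,
$$(c\,|t^2-1|-o(1))\,\Lambda\ \le\ D\ \le\ (C\,|t^2-1|+o(1))\,\Lambda .$$
\end{Proposition}

\begin{proof}
For all real $v$ one has
$$\sin v=\Big(v+\frac{v^3}{3}+\frac{2v^5}{15}\Big)\cos v+O(|v|^7).$$
For $|v|\le1$ this is the Taylor expansion of the tangent, and for $|v|>1$
it is trivial. Insert it in \eqref{inv} with $\theta=0$ and $v=\xi x_i$.
Using $\chi_i(\xi)\cos\xi x_i=\chi(\xi)$ and \eqref{decay}, we obtain
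$$\psi_i=I_0x_i+\tfrac13I_2x_i^3+\tfrac2{15}I_4x_i^5
+O(x_i^7n^{-7/2}+n^{-10}),\qquad
I_k=\frac1\pi\int_{-1}^1\xi^k\chi(\xi)\,d\xi .$$
The integrals $I_k$ do not depend on the player. A change of variable gives
\begin{equation}\label{Ik}
\sigma^{k+1}I_k=\frac1\pi\int_{-\sigma}^{\sigma}
\eta^ke^{-{\rm i}\eta t}\,\Phi(\eta)\,d\eta,\qquad
\Phi(\eta)=\prod_j\cos\frac{\eta x_j}{\sigma}.
\end{equation}
By (I) we have $\Phi(\eta)\to e^{-\eta^2/2}$ pointwise. By \eqref{decay} we
have $|\Phi(\eta)|\le Ce^{-c\eta^2}$ on the interval of integration. Hence
for even $k$, uniformly in $t$,
$$\sigma^{k+1}I_k=2(-1)^{k/2}H_k(t)\varphi(t)+o(1).$$
Here $\varphi$ is the standard normal density and the $H_k$ are the Hermite
polynomials
$$H_0=1,\quad H_2=t^2-1,\quad H_4=t^4-6t^2+3,\quad
H_6=t^6-15t^4+45t^2-15 .$$
Since $\varphi(t)\ge\varphi(T)$, we may divide by $I_0$. Thus
$\psi=I_0(x+e)$, where
\begin{equation}\label{expansion}
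e_i=ax_i^3+bx_i^5+O(x_i^7n^{-3}+n^{-9}),\qquad
a=\frac{I_2}{3I_0},\quad b=\frac{2I_4}{15I_0}.
\end{equation}
We have $3\sigma^2a=1-t^2+o(1)$ and $b=O(n^{-2})$. As $\max x_i^2=o(n)$, it
follows that
$$\Big\|e-\frac{1-t^2}{3\sigma^2}\,x^3\Big\|=o(n\Lambda).$$
In particular $\|e\|=o(\sqrt n)$. Lemma \ref{angle} with $r_i=x_i^2$ and
$\delta=1$ gives $\|\Pi x^3\|\ge c\|x^3\|$. Both inequalities now follow
from Lemma \ref{normal}.
\end{proof}

For large $t$ we shall see that $\psi_i$ is nearly proportional to
$\tanh\theta x_i$ for a suitable $\theta$. Put $g(\zeta)=\tanh(\zeta)/\zeta$.
For $u>0$ one has
\begin{equation}\label{g}
c\min(1,u^2)\le1-g(u)\le\min(1,u^2),\qquad
-g'(u)=\frac{\sinh2u-2u}{2u^2\cosh^2u}\ge\frac{2u}{3\cosh^2u}.
\end{equation}

\begin{lemma}\label{hyper}
For $\zeta=u+{\rm i}v$ with $u>0$ and $v\in\R$ one has
$$\frac{1}{\cosh u}\,\Big|\frac{\sinh\zeta}{\zeta}-g(u)\cosh\zeta\Big|
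\ \le\ C\,(1-g(u))\Big(\frac{|v|}{u}+\frac{v^2}{u^2}\Big).$$
\end{lemma}

\begin{proof}
In the strip $|v|\le1$ the function $\tanh$ and its derivative are bounded,
and $g$ is even and holomorphic. Hence
$|g'(\zeta)|\le C\min(|\zeta|,1/|\zeta|)$ there. For $|v|\le1$ the left-hand
side is at most $|g(\zeta)-g(u)|$. This is at most $C|v|(u+|v|)$ if $u\le1$,
and at most $C|v|/u$ if $u\ge1$. For $|v|>1$ the left-hand side is at most
$2\min(1,1/u)$. In each case the claim follows from \eqref{g}.
\end{proof}

\begin{Proposition}\label{large}
There is a constant $T\ge1$ such that $D\ge c\Lambda$ for all quotas with
$t\ge T$ and $y\le S-\gamma n$.
\end{Proposition}

\begin{proof}
Define $\theta>0$ by the equation $\sum x_j\tanh\theta x_j=y$. Since
$u(1-\tanh u)\le1$, we have $\gamma n\le S-y\le n/\theta$, so that
$\theta\le\theta_0$. Since $\tanh u\le u$, we also have
\begin{equation}\label{thetalow}
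\theta\sigma\ge t\ge T .
\end{equation}

Give the signs the tilted law, under which they are independent with
$\E\epsilon_j=\tanh\theta x_j$. Then $\chi$ is the characteristic function
of the centred variable $\sum\epsilon_jx_j-y$. Its variance
$\nu=\sum x_j^2/\cosh^2\theta x_j$ lies between $cn$ and $Cn$, and its
summands are uniformly $o(\sqrt n)$. Along any sequence of such $\theta$,
Lindeberg's theorem gives $\chi(\eta/\sqrt\nu)\to e^{-\eta^2/2}$. By
\eqref{decay} and dominated convergence, the real number
$I=\frac1\pi\int_{-1}^1\chi\,d\xi$ satisfies $I\sqrt\nu\to\sqrt{2/\pi}$.
Hence $I\ge c/\sqrt n$.

Put $f_i=(1-g(\theta x_i))\,x_i$. Apply Lemma \ref{hyper} with $\zeta=zx_i$
to the integrand of \eqref{inv}. Using \eqref{decay} and \eqref{thetalow} we
find
\begin{align*}
\Big|\frac{\psi_i}{N}-I\,(x_i-f_i)\Big|
&\le Cf_i\int_{-1}^1\Big(\frac{|\xi|}{\theta}+\frac{\xi^2}{\theta^2}\Big)
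e^{-cn\xi^2}d\xi+Cn^{-10}\\
&\le\frac{Cf_i}{T\sqrt n}+Cn^{-10}.
\end{align*}
Thus $\psi$ is a multiple of $x-f+R$, where
$\|R\|\le C\|f\|/T+Cn^{-9}$ and $C$ does not depend on $T$.

By \eqref{g}, Lemma \ref{angle} applies to $f$ with $\delta=\theta^2$,
uniformly for $\theta\le\theta_0$. Hence $\dist(f,\R x)\ge c\|f\|$. Since
$\theta\ge1/\sigma$ and $x_i\le\sigma$, inequality \eqref{g} also gives
$cx_i^3/\sigma^2\le f_i\le x_i$, so that $cn\Lambda\le\|f\|\le\sigma$. For
$T$ large enough we conclude that $\dist(R-f,\R x)\ge cn\Lambda$. It remains
to apply Lemma \ref{normal}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

By Proposition \ref{regular} it is enough to prove \eqref{main} for an
arbitrary regular sequence. Let $q_n$ be optimal and let $t_n$ be the
corresponding value of $t$. Proposition \ref{central} with $t=1$ gives
$$D(q_n)\le D(q^*)=o(\Lambda)=o(n^{-1/2}).$$
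By Proposition \ref{apriori} the quota $q_n$ satisfies $y\le S-\gamma n$.
Proposition \ref{large} then shows that $t_n<T$ for large $n$. Finally, the
lower bound of Proposition \ref{central} gives $t_n^2\to1$. Since $t_n>0$,
this is \eqref{main}. \qed

\section{Proof of Theorem \ref{thm2}}

We work on the event of probability one on which the sequence is regular and
$\frac1n\sum x_i^k\to m_k$ for $1\le k\le10$. On this event
$\max x_i=O(n^{1/10})$, and the Gram matrix of $\Pi x^3$ and $\Pi x^5$,
divided by $n$, converges to the Gram matrix of $U$ and $V$ in $L^2$. By
Theorem \ref{thm1} we need only consider $0<t\le2$.

Put $s=\sigma^{-4}\sum x_i^4$, so that $ns\to m_4$. The expansion
$\log\cos v=-v^2/2-v^4/12+O(v^6)$ shows that for $|\eta|\le\log n$
$$\Phi(\eta)=e^{-\eta^2/2}\Big(1-\frac{s\eta^4}{12}
+O\big(n^{-2}(\eta^6+\eta^8)\big)\Big).$$
By \eqref{decay} the rest of the integral \eqref{Ik} is smaller than any
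power of $1/n$. Hence for $k=0,2,4$
$$\sigma^{k+1}I_k=2(-1)^{k/2}\varphi(t)
\Big(H_k-\frac{s}{12}H_{k+4}+O(n^{-2})\Big).$$
The coefficients in \eqref{expansion} are therefore
\begin{equation}\label{ab}
a=-\frac{H_2-\frac{s}{12}(H_6-H_2H_4)+O(n^{-2})}{3\sigma^2},\qquad
b=\frac{2H_4+O(n^{-1})}{15\sigma^4}.
\end{equation}
The remainder in \eqref{expansion} has norm $o(n^{-3/2})$, because
$\|x^7\|\le\|x^5\|\max x_i^2$. So Lemma \ref{normal} gives, uniformly in $t$,
\begin{equation}\label{Dfine}
D=\frac{1+o(1)}{nm_1}\,\|a\,\Pi x^3+b\,\Pi x^5\|+o(n^{-5/2}).
\end{equation}

Let $t=1+\tau/n$ with $\tau$ bounded. As $H_4(1)=-2$, $H_6(1)=16$ and
$\sigma^2\sim n$, formula \eqref{ab} becomes
$$n^2a=-\frac23\Big(\tau-\frac23\,m_4\Big)+o(1),\qquad
n^2b=-\frac4{15}+o(1).$$
By the definition of $\kappa$,
$$\frac23\Big(\tau-\frac23\,m_4\Big)U+\frac4{15}V
=\frac23(\tau-\kappa)\,U+\frac4{15}(V-\rho U).$$
The two terms on the right are orthogonal in $L^2$. Together with
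\eqref{Dfine} this proves \eqref{profile}.

In particular an optimal quota has $D(q_n)=O(n^{-5/2})$. Since
$b=O(n^{-2})$ and $\|\Pi x^3\|\ge c\sqrt n$, formula \eqref{Dfine} forces
$a=O(n^{-2})$ at this quota. By \eqref{ab} we get $H_2(t_n)=O(1/n)$, so the
numbers $\tau_n=n(t_n-1)$ are bounded. The limit in \eqref{profile} is
locally uniform and has its only minimum at $\kappa$. Hence
$\tau_n\to\kappa$ and $n^5D(q_n)^2\to A$, which is \eqref{second}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
In case (a) one has $m_k=\Gamma(1+k/2)$. Thus $m_1=\sqrt\pi/2$, $m_2=1$,
$m_4=2$, $U=X^3-\frac32X$ and $V=X^5-\frac{15}4X$. Using $m_{2k}=k!$ we find
$$\E\, U^2=\frac94,\qquad \E\, UV=\frac{105}8,\qquad
\E\, V^2=\frac{1425}{16}.$$
It follows that $\rho=35/6$ and $\E(V-\rho U)^2=25/2$. So $\kappa=-1$,
$A=32/(9\pi)$ and $B=4/\pi$. Taking $\tau=0$ in \eqref{profile} gives
$D(q^*)^2/D(q_n)^2\to(A+B)/A=17/8$.

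To compute the mean, let $\Omega_n$ be the set of vectors $x$ which satisfy
$\sigma^2\le2n$, $\max x_i\le n^{1/3}$, and (II), (III) with the constants
of Proposition \ref{regular}. By that proposition and the inequalities of
Chebyshev and Markov, the complement of $\Omega_n$ has probability $O(1/n)$.
Every sequence of vectors chosen from the sets $\Omega_n$ is regular. Hence
\S\ref{sec5} shows that $t_n\to1$ uniformly on $\Omega_n$. The variable
$\sqrt n\,\|w\|$ is uniformly bounded on $\Omega_n$ and tends almost surely
to $1/m_1$. Since $q_n-\frac12=\frac12t_n\|w\|$ and $q_n\le1$, we obtain
$\sqrt n\,\E(q_n-\frac12)\to1/(2m_1)=1/\sqrt\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $n=4$ and number the players so that $w_1\ge w_2\ge w_3\ge w_4$. Then
$w$ is uniform on the simplex with vertices
$$(1,0,0,0),\quad \tfrac12(1,1,0,0),\quad \tfrac13(1,1,1,0),\quad
\tfrac14(1,1,1,1),$$
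and $F_k(q)$ is a finite linear combination of volumes cut from this simplex
by half-spaces. This reduction is used in \cite{BKSSZ} and, for Betti
numbers of polygon spaces, in \cite{FK}. The volumes are those of the slices
$q={\rm const}$ of polytopes in the space of pairs $(w,q)$, so $F_k$ is
piecewise polynomial with finitely many pieces. It is continuous, because
for fixed $q<1$ almost surely no coalition has weight exactly $q$. We
compute its slopes at the two ends of the interval.

Let $q=1-\delta$ with $\delta$ small. If $w_4>\delta$, all players have
index $1/4$. If $w_4\le\delta<w_3$, then $\beta=\frac13(1,1,1,0)$. We have
$\Prob(w_4>\delta)=(1-4\delta)^3$ and $\Prob(w_3\le\delta)=O(\delta^2)$.
Hence
\begin{equation}\label{right}
F_3(1-\delta)=\tfrac14+\delta+O(\delta^2),\qquad
F_4(1-\delta)=\tfrac14-3\delta+O(\delta^2).
\end{equation}

Now let $q=\frac12+\delta$. We compare the game with the strict majority
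game, in which a coalition wins if its weight exceeds $1/2$. Almost surely
the numbers of swings in the latter game are
$$(8,0,0,0),\qquad(6,2,2,2)\qquad\text{or}\qquad(4,4,4,0),$$
according as $w_1>\frac12$, $w_1<\frac12<w_1+w_4$ or $w_1+w_4<\frac12$.

Raising the quota to $q$ removes the winning coalitions whose weight lies in
$(\frac12,q)$. Two distinct such coalitions cannot be complementary. Their
weights are then linearly independent modulo constants on the unit simplex,
so this event has probability $O(\delta^2)$. If just one coalition $J$ is
removed, it is the lightest winning one. This is $\{1\}$ in the first game,
$\{2,3,4\}$ or $\{1,4\}$ in the second, and $\{2,3\}$ in the third. By
\eqref{chow}, each member of $J$ loses one swing and each other player gains
one.

The ranges of $w_1$ and $w_1+w_4$ contain $1/2$ in their interiors, so their
densities are continuous at this point. Since $\Prob(w_1>r)=4(1-r)^3$ for
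$\frac12\le r\le1$, the first density equals $3$ there. Denote the value of
the second by $p$. Up to $O(\delta^2)$ we obtain the following table.
$$
\begin{array}{c|c|c|c|r|r}
J&\text{probability}&\text{old swings}&\text{new swings}&
\text{change of }\beta_3&\text{change of }\beta_4\\ \hline
\{1\}&3\delta&(8,0,0,0)&(7,1,1,1)&1/10&1/10\\
\{2,3,4\}&3\delta&(6,2,2,2)&(7,1,1,1)&-1/15&-1/15\\
\{1,4\}&p\delta&(6,2,2,2)&(5,3,3,1)&1/12&-1/12\\
\{2,3\}&p\delta&(4,4,4,0)&(5,3,3,1)&-1/12&1/12
\end{array}
$$
The last two rows cancel, and therefore
\begin{equation}\label{left}
F_k(\tfrac12+\delta)=F_k(\tfrac12+0)+\frac{\delta}{10}+O(\delta^2),
\qquad k=3,4 .
\end{equation}

A continuous piecewise polynomial function with finitely many local extrema
has no constant piece, and it changes direction exactly at those extrema. By
\eqref{right} and \eqref{left}, $F_3$ increases near $1/2$ and decreases
near $1$. The number of its local extrema is thus odd or infinite. The
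function $F_4$ increases near both ends, so the number of its local extrema
is even or infinite. \qed

\end{document}
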